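\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Threefolds of general type with Lefschetz motives]{Lefschetz motives and phantom categories on some threefolds of general type}
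\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct simply connected threefolds of general type, of arbitrarily large volume, whose integral Chow motives are of Lefschetz type. They are diffeomorphic to rational threefolds, and they carry exceptional sequences of maximal length whose orthogonal complements are phantom categories. As a consequence, varieties of general type with such motives and sequences exist in every dimension $n \geq 2$.
\end{abstract}

\maketitle

\section*{Introduction}

The simplest Chow motives are the direct sums of powers of the Lefschetz motive, and the simplest derived categories are those generated by an exceptional sequence. Projective spaces, Grassmannians and rational surfaces are simple in both senses. In low dimensions the two notions are closely related: Gorchinskiy \cite{Go} proved that a complex variety of dimension at most 3 has an integral Chow motive of Lefschetz type as soon as an exceptional sequence generates its Grothendieck group over every field extension.

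These invariants do not separate rational surfaces from surfaces of general type. Exceptional sequences of maximal length were found on many surfaces of general type with $p_g=q=0$, for example in \cite{AO}, \cite{BBS}, \cite{GKMS}, \cite{GS}, \cite{Ke2}, \cite{Lee}. In most cases the torsion of the cohomology survives in the Grothendieck group of the orthogonal complement. Barlow's surfaces \cite{Ba} have no such torsion. A general determinantal Barlow surface has a motive of Lefschetz type and an exceptional sequence whose orthogonal complement is a phantom category \cite{BBKS}, \cite{So}, \cite{Vo}. Phantom categories also occur on products of two surfaces of general type \cite{GO}, on Dolgachev surfaces \cite{CL} and on rational surfaces \cite{Kr}.

Powers of a Barlow surface give varieties of general type with motives of Lefschetz type in every even dimension. This leaves the question whether there are such varieties in odd dimensions. There are none in dimension 1. Products and projective bundles built from the surfaces above do not help, because in odd dimension they are uniruled. Moreover a smooth minimal threefold has $\chi(\cO) \leq 0$ by Miyaoka's inequality \cite{Mi}, so a threefold answering the question cannot have a smooth minimal model. To our knowledge no example was known in any odd dimension.

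In this paper we answer the question in all dimensions. In dimension 3 the examples are even birationally unbounded, whereas minimal surfaces of general type with $p_g=0$ satisfy $K^2 \leq 9$.

\begin{thm}\label{main}
For every integer $m \geq 2$ there is a smooth projective threefold $X=X_m$ of general type, with $\vol(K_X)=18(m-1)$, which has the following properties. \\
(1) $X$ is simply connected, $H^*(X,\Z)$ is torsion free, $b_2(X)=6m+14$ and $b_3(X)=0$. It is diffeomorphic to a smooth projective rational threefold with a full exceptional sequence. \\
(2) $D^b(X)$ has an exceptional sequence of maximal length $12m+30$. Its orthogonal complement $\cA$ is nonzero and has no Hochschild homology. \\
(3) The group $CH_0(X)$ is universally trivial, the integral Chow motive of $X$ is
$$ M(X) \cong \mathbf{1} \oplus \LL^{\oplus (6m+14)} \oplus (\LL^2)^{\oplus (6m+14)} \oplus \LL^3, $$
and $\cA$ is a universal phantom category.
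\end{thm}

\begin{cor}\label{alldim}
For every $n \geq 2$ there is a simply connected smooth projective $n$-fold of general type whose integral Chow motive is of Lefschetz type, and whose derived category is generated by an exceptional sequence and a universal phantom category. For $n=3$ and for $n \geq 5$ its volume can be taken arbitrarily large.
\end{cor}

Part (3) and the corollary use Bloch's conjecture for a single fake projective plane. For this we quote the recent preprint \cite{OAI}, which proves the conjecture for all surfaces with $p_g=0$. Parts (1) and (2) are independent of it. Earlier examples of diffeomorphic threefolds with different Kodaira dimensions can be found in \cite{Ra}.

Let us outline the construction. The threefold $X$ is a resolution of $(S \times B)/G$, where $S$ is a fake projective plane with $G=\Aut(S)=(\Z/3)^2$ and $H_1(S,\Z)=\Z/7$, and $B$ is a $G$-cover of $\PP^1$. One subgroup of order 3 acts trivially on the integral cohomology of $S$. We may use it as a stabilizer on $B$ as often as we like, and this makes the volume large. A second subgroup is used at exactly two branch points, and this removes the $7$-torsion and the fundamental group. At the prime 3 the action of $G$ on $S$ behaves like the action on $\PP^2$ coming from the Heisenberg group, so the quotient creates no new torsion. The idea of removing a fundamental group by an action with fixed points goes back to \cite{Ba}, and that of playing two primes against each other to \cite{GO}.

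The line bundles of Keum's exceptional sequence on $S$ are $G$-invariant, but the nontrivial ones are not $G$-equivariant. We cancel their Schur multipliers with invariant line bundles on $B$, a technique used by Lee \cite{Lee} for products of two curves. The resulting equivariant line bundle on $S \times B$ gives the exceptional sequence, the comparison with the rational threefold, and the zero-cycle which decomposes the diagonal.

\begin{notations}
Varieties are complex unless another field is named. $D^b(X)$ is the bounded derived category of coherent sheaves and $D^b_G(X)$ is its equivariant version. $\Pic^G(X)$ is the group of $G$-equivariant line bundles. Chow groups and motives have integral coefficients, and $\Gamma_g$ is the graph of a morphism $g$. We put $\omega=e^{2\pi i/3}$ and $\Lambda=\Z[1/3]$.
\end{notations}

\section{Fake projective planes}

In this section we fix the surface $S$ and list the facts about it which will be used.

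\begin{defi}
A fake projective plane is a smooth projective surface which has the Betti numbers of $\PP^2$ and is not isomorphic to $\PP^2$.
\end{defi}

Such a surface has ample canonical class, $p_g=q=0$, $c_1^2=9$ and $c_2=3$. They were classified by Prasad and Yeung and by Cartwright and Steger. The latter also computed their automorphism groups, their first homology groups and the fundamental groups of their quotients. We need one entry of their list, labelled $(\mathcal{C}_2,p=2,\{3\},d_3D_3)$.

\begin{thm}\label{CS} \cite{CS}, \cite{PY}
There is a fake projective plane $S$ with $\Aut(S) \cong (\Z/3)^2$ and $H_1(S,\Z) \cong \Z/7$, and with an automorphism $\sigma$ of order 3 such that $S/\langle \sigma \rangle$ is simply connected.
\end{thm}

From now on $S$ and $\sigma$ are as in this theorem, and $G=\Aut(S)$.

\begin{thm}\label{Keum} \cite{Ke1}, \cite{Ke2}
(1) Every $g \neq 1$ in $G$ has exactly three fixed points on $S$, and its eigenvalues on each of the three tangent spaces are $\omega,\omega^2$. \\
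(2) There is a unique $L \in \Pic(S)$ with $L^3 \cong K_S$. It satisfies $H^i(S,L)=H^i(S,L^2)=0$ for all $i$.
\end{thm}

By uniqueness $L$ is $G$-invariant. Its self-intersection number is 1. Hence
$$ \Pic(S)=H^2(S,\Z)=\Z L \oplus T $$
as a $G$-module, where $T=\mathrm{Ext}(H_1(S,\Z),\Z) \cong \Z/7$. We also have $H^1(S,\Z)=0$ and $H^3(S,\Z) \cong H_1(S,\Z)$.

\begin{lem}\label{action}
(1) $T^\sigma=0$ and $H^*(S,\Lambda)^\sigma$ is free with basis $1,c_1(L),c_1(L)^2$. \\
(2) We have $G=\langle \sigma \rangle \times \langle \tau \rangle$ for an element $\tau$ which acts trivially on $H^*(S,\Z)$.
\end{lem}
\begin{proof}
Since $H_1(S,\Lambda)^\sigma=H_1(S/\langle \sigma \rangle,\Lambda)=0$, the character $G \to (\Z/7)^*$ giving the action on $H_1(S,\Z)$ is nontrivial on $\sigma$. Its image has order 3, and we let $\tau$ generate its kernel. Both claims now follow from the description of $H^*(S,\Z)$ above.
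\end{proof}

\section{Phantom categories and motives of Lefschetz type}

We recall the notions which appear in Theorem \ref{main}, and the known result in dimension 2.

\begin{defi}
A sequence $E_1,\dots,E_r$ in $D^b(X)$ is exceptional if $\RHom(E_i,E_i)=\C$ for all $i$ and $\RHom(E_i,E_j)=0$ for $i>j$. Its orthogonal complement $\cA$ consists of the objects $A$ with $\RHom(E_i,A)=0$ for all $i$. The sequence is full if $\cA=0$.
\end{defi}

For $X$ smooth and projective, Hochschild homology is additive \cite{Ku}, so $r+\dim HH_*(\cA)=\sum_i b_i(X)$. We say that the sequence has maximal length if $r=\sum_i b_i(X)$, that is, if $HH_*(\cA)=0$.

\begin{defi} \cite{GO}
Let $X$ be a smooth projective variety. \\
(1) A nonzero admissible subcategory $\cA \subset D^b(X)$ is a phantom if $HH_*(\cA)=0$ and $K_0(\cA)=0$. It is a universal phantom if $\cA \boxtimes D^b(Y)$ is a phantom for every smooth projective $Y$. \\
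(2) $M(X)$ is of Lefschetz type if it is a direct sum of tensor powers of the Lefschetz motive $\LL$.
\end{defi}

We say that $CH_0(X)$ is universally trivial if $\deg : CH_0(X_F) \to \Z$ is bijective for every field $F \supset \C$.

\begin{thm}\label{GO} \cite[\S 4]{GO}
If $M(X)$ is of Lefschetz type, then the $K$-motive of $X$ is a direct sum of $\sum_i b_i(X)$ copies of the unit. A nonzero admissible subcategory whose $K$-motive vanishes is a universal phantom.
\end{thm}

\begin{rmk}\label{criterion}
Suppose that $M(X)$ is of Lefschetz type and that $\cA \neq 0$ is the orthogonal complement of an exceptional sequence of maximal length. The $K$-motive of $\cA$ is then the image of an idempotent integral matrix of rank zero. Therefore $\cA$ is a universal phantom.
\end{rmk}

\begin{thm}\label{Barlow} \cite{BBKS}, \cite{So}, \cite{Vo}
A general determinantal Barlow surface is a simply connected surface of general type. Its Chow motive is of Lefschetz type, and it has an exceptional sequence of maximal length which is not full.
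\end{thm}

\section{Invariant line bundles}

In this section we compute the Schur multiplier of $L$ and cancel it on a curve.

Let $G$ act on a connected projective variety and let $F$ be a $G$-invariant line bundle. Choose lifts $\tilde\sigma,\tilde\tau$ of $\sigma,\tau$ to $F$. After multiplying them by scalars we may assume that their cubes are the identity. The commutator
$$ c(F)=\tilde\sigma\tilde\tau\tilde\sigma^{-1}\tilde\tau^{-1} $$
is a cube root of unity which does not depend on the lifts. It represents the class of $F$ in $H^2(G,\C^*) \cong \Z/3$. It is multiplicative in $F$ and compatible with equivariant pullback, and $F$ has a $G$-equivariant structure if and only if $c(F)=1$.

\subsection{The fake plane and the true plane}

Let $G$ act on $S'=\PP^2$ by
$$ \sigma[x_0:x_1:x_2]=[x_0:\omega x_1:\omega^2x_2], \qquad \tau[x_0:x_1:x_2]=[x_1:x_2:x_0], $$
and put $L'=\cO(-1)$. Both statements of Theorem \ref{Keum} hold for $(S',L')$.

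\begin{lem}\label{multiplier}
Let $g \neq 1$ be in $G$, and lift it to an automorphism of order 3 of $L$. Its eigenvalues on the fibers over the three fixed points are $1,\omega,\omega^2$ in some order. Moreover $c(L) \neq 1$. The same holds for $L'$.
\end{lem}
\begin{proof}
Let $\lambda_x$ be the eigenvalue at the fixed point $x$. Since $L$ has no cohomology and $(1-\omega)(1-\omega^2)=3$, the holomorphic Lefschetz formula gives $\sum_x \lambda_x/3=0$. Three cube roots of unity with sum zero are distinct.

No point is fixed by all of $G$, because a faithful two-dimensional representation of $G$ contains a nontrivial element with eigenvalue 1. Hence $\tau$ permutes the fixed points of $\sigma$ cyclically. If $\tilde\tau$ commuted with $\tilde\sigma$, the three eigenvalues of $\tilde\sigma$ would be equal. So $c(L) \neq 1$.
\end{proof}

Replacing the action of $\tau$ on $S'$ by its inverse if necessary, we assume that $c(L')=c(L)$.

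\subsection{The curve $B$}

Fix $m \geq 2$. Choose distinct $t_1,\dots,t_m \in \C^*$ and exponents $a_i \in \{1,2\}$ with $\sum a_i \equiv 0 \pmod 3$. Let $B$ be the smooth projective model of
$$ u^3=t, \qquad v^3=\prod_{i=1}^m (t-t_i)^{a_i}, $$
with $\sigma(u,v)=(\omega u,v)$ and $\tau(u,v)=(u,\omega v)$. The map $t : B \to \PP^1$ is a connected $G$-cover with $m+2$ branch points. The stabilizer is $\langle \sigma \rangle$ over $0$ and $\infty$, and it is $\langle \tau \rangle$ over $t_1,\dots,t_m$. We have
$$ 2g(B)-2=6m-6>0, \qquad B/\langle \tau \rangle \cong \PP^1, $$
the quotient being the $u$-line.

The next lemma is a special case of a known fact about curves, see \cite{Do}.

\begin{lem}\label{M}
There is a $G$-invariant line bundle $N$ on $B$ with $c(N)=c(L)^{-1}$.
\end{lem}
\begin{proof}
Take a 2-cocycle $\alpha$ whose class in $H^2(G,\C^*)$ is nontrivial. By Tsen's theorem $H^2(G,\C(B)^*) \subset \Br(\C(t))=0$, so $\alpha$ is the coboundary of a family of rational functions $(f_g)$. Their divisors form a 1-cocycle in the permutation module $\mathrm{Div}(B)$, whose $H^1$ vanishes. Hence $\mathrm{div}(f_g)=gD-D$ for a divisor $D$. The $f_g$ define lifts of the elements of $G$ to $\cO_B(D)$ with cocycle $\alpha^{\pm 1}$. So $c(\cO_B(D)) \neq 1$, and one of $\cO_B(\pm D)$ is the required bundle.
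\end{proof}

Put $Y=S \times B$ and $Y'=S' \times B$, with the diagonal actions, and write $q$ for the projections to $B$. By Lemma \ref{M} the line bundles
$$ \cL=L \boxtimes N, \qquad \cL'=L' \boxtimes N $$
have $G$-equivariant structures. We fix one on each.

\begin{lem}\label{PicG}
The map $(k,F) \mapsto \cL^k \otimes q^*F$ is an isomorphism from $\Z \oplus \Pic^G(B)$ to $\Pic^G(Y)$. The same holds for $Y'$ and $\cL'$.
\end{lem}
\begin{proof}
We have $\Pic(Y)=\Pic(S) \oplus \Pic(B)$ because $H^1(S,\cO_S)=0$, and $\Pic(S)^G=\Z L$ by Lemma \ref{action}. So for $D \in \Pic^G(Y)$ there is a unique $k$ such that $D \otimes \cL^{-k}$ is trivial on the fibers of $q$. Then $F=q_*(D \otimes \cL^{-k})$. The proof for $Y'$ is identical.
\end{proof}

\section{The threefolds $X$ and $X'$}

In this section we construct the threefolds and prove part (1) of Theorem \ref{main}.

\subsection{Construction}

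Let $X_0=Y/G$. A point $(x,b) \in Y$ has a nontrivial stabilizer exactly when $b$ lies over a branch point and $x$ is fixed by $G_b$. We generate $G_b$ by the element acting as $\omega$ on the tangent line of $B$ at $b$. Its eigenvalues at $(x,b)$ are $\omega,\omega,\omega^2$. Hence $X_0$ has three singular points over each branch point, $3(m+2)$ in all, and each has type $\frac13(1,1,2)$.

These singularities are terminal, and $Y \to X_0$ is \'etale in codimension 1. So $K_{X_0}$ is ample, and
$$ K_{X_0}^3=\tfrac19 \cdot 3 \cdot K_S^2 \cdot (6m-6)=18(m-1). $$

At each singular point $p$ we choose local parameters which are eigenvectors of the stabilizer, and make the weighted blow-up with weights $\frac13(1,1,2)$. The exceptional divisor is $\PP(1,1,2)$, and one singular point remains, of type $\frac12(1,1,1)$. We blow it up. This gives a projective resolution
$$ \pi : X \to X_0. $$
The fiber $E_p=\pi^{-1}(p)$ is the union of a Hirzebruch surface $\mathbb{F}_2$ and a plane, with the negative section glued to a line. It is simply connected, it has no odd cohomology, and $H^2(E_p,\Z) \cong \Z^2$.

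The threefold $X$ is of general type with volume $18(m-1)$. Quotient singularities are rational, so
\begin{equation}\label{acyclic}
H^i(X,\cO_X)=H^i(Y,\cO_Y)^G=H^i(B,\cO_B)^G=0 \quad \text{for } i>0.
\end{equation}
Let $f : X \to B/G=\PP^1$ be the natural map. Its generic fiber $V$ is a surface over $K=\C(t)$ with $V_{\overline K} \cong S_{\overline K}$. The bundle $\cL$ descends to a line bundle on $V$ which becomes $L$ over $\overline K$.

The same construction applied to $Y'$ gives a resolution $X' \to X_0'=Y'/G$. The generic fiber of $X' \to \PP^1$ is a form of $\PP^2$ with a line bundle of degree $-1$, so it is $\PP^2_K$. Therefore $X'$ is rational.

\subsection{Fundamental group and cohomology}

\begin{prop}\label{pi1}
$X$ is simply connected.
\end{prop}
\begin{proof}
Since the $E_p$ are simply connected, van Kampen's theorem gives $\pi_1(X)=\pi_1(X_0)$. Over the complement of the branch points, $X_0 \to \PP^1$ is a fiber bundle with fiber $S$. As $X_0$ is normal, $\pi_1(X_0)$ is generated by the image of $\pi_1(S)$ together with arbitrary lifts of loops around the branch points.

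Let $b \in B$ lie over a branch point, let $U$ be a small $G_b$-invariant disc around $b$, and let $x \in S$ be fixed by $G_b$. Then $(\{x\} \times U)/G_b$ is a section of $X_0 \to \PP^1$ over the disc $U/G_b$. So each of the loops has a lift which is trivial in $\pi_1(X_0)$, and $\pi_1(S) \to \pi_1(X_0)$ is surjective.

Now take $b$ over $0$ and take the fiber $S$ close to $0$. This surjection factors through the fundamental group of $(S \times U)/\langle \sigma \rangle$. That space deformation retracts onto $S/\langle \sigma \rangle$, which is simply connected by Theorem \ref{CS}.
\end{proof}

\begin{prop}\label{cohomology}
$H^*(X,\Z)$ is torsion free, $b_3(X)=0$ and $b_2(X)=6m+14$.
\end{prop}
\begin{proof}
We first invert 3. Since $H^*(B,\Z)$ is free,
$$ H^*(X_0,\Lambda)=\big(H^*(S,\Lambda) \otimes H^*(B,\Lambda)\big)^G. $$
By Lemma \ref{action}(2) the $\tau$-invariant part of the tensor product is $H^*(S,\Lambda) \otimes H^*(B/\langle \tau \rangle,\Lambda)$. The element $\sigma$ acts trivially on the second factor because $B/\langle \tau \rangle \cong \PP^1$. Lemma \ref{action}(1) then gives
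$$ H^*(X_0,\Lambda) \cong H^*(\PP^2 \times \PP^1,\Lambda). $$
Put $E=\bigcup_p E_p$. For $i \geq 2$ we have $H^i(X,E;\Lambda)=H^i(X_0,\Lambda)$. The exact sequence of the pair $(X,E)$ shows that $H^3(X,\Lambda)=0$ and that $b_2(X)=2+2 \cdot 3(m+2)$.

Thus $H^3(X,\Z)$ is a finite 3-group. By \eqref{acyclic} it is isomorphic to $\Br(X)$, which injects into $\Br(V)$. We have $\Br(V_{\overline K}) \cong \Br(S) \cong H^3(S,\Z) \cong \Z/7$. Since $\Br(K)=0$, the Hochschild--Serre spectral sequence embeds the kernel of $\Br(V) \to \Br(V_{\overline K})$ in
$$ H^1(K,\Pic(V_{\overline K}))=H^1(K,\Z) \oplus H^1(K,T)=H^1(K,T). $$
So $\Br(V)$ is killed by $49$, and therefore $H^3(X,\Z)=0$. Together with Proposition \ref{pi1}, Poincar\'e duality and universal coefficients show that there is no torsion in any degree.
\end{proof}

\subsection{Comparison with the rational threefold}

\begin{thm}\label{Jupp} \cite{Ju}, \cite{Wa}
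A closed oriented simply connected smooth 6-manifold with torsion free homology is determined up to oriented diffeomorphism by $b_3$ and by the group $H^2(-,\Z)$ together with its trilinear cup product form, the linear form given by $p_1$, and the class $w_2$.
\end{thm}

\begin{prop}\label{diffeo}
$X$ and $X'$ are diffeomorphic.
\end{prop}
\begin{proof}
Being rational, $X'$ is simply connected and has no torsion in $H^3$. The first part of the previous proof applies to $X'$ and gives $b_3(X')=0$. So both manifolds satisfy the hypotheses of Theorem \ref{Jupp}.

Let $\ell=c_1(L)$ and let $\beta$ be the class of a point of $B$. They form a basis of $H^2(X_0,\Q)=H^2(Y,\Q)^G$, and
$$ H^2(X,\Q)=\Q\ell \oplus \Q\beta \oplus \bigoplus_p W_p, $$
where $W_p$ is spanned by the two components of $E_p$.

We describe the lattice $H^2(X,\Z)=\Pic(X)$ in these terms. Restriction to $X \setminus E$ maps $\Pic(X)$ onto $\Pic^G(Y)$, and the kernel is generated by the exceptional divisors. For $D \in \Pic^G(Y)$ let $\varepsilon_p(D) \in \Z/3$ be the weight with which the chosen generator of the stabilizer acts on the fiber of $D$ at a point over $p$. It determines the class of $D$ in the local class group at $p$. Hence
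\begin{equation}\label{lattice}
H^2(X,\Z)=\Big\{ c_1(D)+\sum_p w_p \ : \ D \in \Pic^G(Y), \ w_p \in C_{\varepsilon_p(D)} \Big\}.
\end{equation}
Here $C_0,C_1,C_2 \subset W_p$ are cosets of the lattice spanned by the two components. They depend only on the standard resolution of $\frac13(1,1,2)$. The same description holds for $X'$, with $\ell'=c_1(L')$.

By Lemma \ref{PicG} there is an isomorphism $\Pic^G(Y) \to \Pic^G(Y')$ sending $D=\cL^k \otimes q^*F$ to $D'=\cL'^k \otimes q^*F$. Consider the three singular points over one branch point. On them $\varepsilon_p(q^*F)$ is constant, while $\varepsilon_p(\cL)$ takes each value once by Lemma \ref{multiplier}. The same is true for $\cL'$. So there is a bijection $p \mapsto p'$ between the singular points of $X_0$ and $X_0'$ with $\varepsilon_p(D)=\varepsilon_{p'}(D')$ for all $D$. Define
$$ \phi : H^2(X,\Q) \to H^2(X',\Q) $$
by $\ell \mapsto \ell'$, $\beta \mapsto \beta$ and the natural identifications $W_p=W_{p'}$. By \eqref{lattice} it identifies the integral lattices.

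The summands $\Q\ell \oplus \Q\beta$ and $W_p$ annihilate each other under cup product. On $W_p$ the trilinear form and $p_1$ are computed in a neighborhood of $E_p$, so $\phi$ preserves them. The first summand is spanned by very ample divisors of $X_0$, which can be chosen to miss the singular points. So on it the trilinear form and $p_1$ are $\frac19$ times those of $Y$. These are given by
$$ \ell^2\beta=1, \qquad \ell^3=\beta^2=0, \qquad p_1(Y)=c_1(S)^2-2c_2(S)=3\ell^2, $$
and the same formulas hold on $Y'$. Finally $K_X$ is the sum of $3\ell+(6m-6)\beta$ and the discrepancy divisors, and similarly for $K_{X'}$. Hence $\phi(K_X)=K_{X'}$, and $\phi$ preserves $w_2$. Now Theorem \ref{Jupp} applies.
\end{proof}

\section{Exceptional sequences on $X$}

We first construct an exceptional sequence of equivariant line bundles on $Y$, and then carry it to $X$.

The stack $[B/G]$ is a weighted projective line with $m+2$ points of weight 3. By Geigle and Lenzing \cite{GL}, $D^b_G(B)$ has a full exceptional sequence of line bundles $F_1,\dots,F_s$ with $s=2+2(m+2)=2m+6$.

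\begin{prop}\label{equivariant}
The $6m+18$ line bundles
$$ \cL^{-k} \otimes q^*F_i, \qquad 0 \leq k \leq 2, \quad 1 \leq i \leq s, $$
in the lexicographic order of $(k,i)$, form an exceptional sequence in $D^b_G(Y)$ which is not full. The corresponding line bundles on $Y'$ form a full exceptional sequence in $D^b_G(Y')$.
\end{prop}
\begin{proof}
By the projection formula,
$$ \RHom_G(\cL^{-k} \otimes q^*F_i, \cL^{-l} \otimes q^*F_j)=\RHom_G(F_i,F_j \otimes Rq_*\cL^{k-l}). $$
We have $Rq_*\cO_Y=\cO_B$, and $Rq_*\cL=Rq_*\cL^2=0$ by Theorem \ref{Keum}. So the sequence is exceptional, and likewise on $Y'$.

If $\cO_S,L^{-1},L^{-2}$ generated $D^b(S)$, then taking determinants would give $\Pic(S)=\Z L$, whereas $T \neq 0$. So there is a nonzero $A \in D^b(S)$ with $\RHom(L^{-k},A)=0$ for $k=0,1,2$. By adjunction and the K\"unneth formula, the nonzero equivariant object $\bigoplus_{g \in G} g^*(A \boxtimes \cO_B)$ lies in the orthogonal complement of our sequence.

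If $A'$ lies in the orthogonal complement on $Y'$, then $Rq_*(A' \otimes \cL'^k)=0$ for $k=0,1,2$, since $F_1,\dots,F_s$ is full. Beilinson's theorem for $\PP^2 \times B \to B$ gives $A'=0$.
\end{proof}

The following lemma is a case of Kawamata's description of divisorial contractions \cite{Ka}. We include the verification because our varieties are toric only near the singular points.

\begin{lem}\label{blowup}
Let $Z$ be a projective threefold with isolated quotient singularities. Let $p \in Z$ have type $\frac1r(d_1,d_2,d_3)$, equal to $\frac13(1,1,2)$ or $\frac12(1,1,1)$, and let $Z^+ \to Z$ be the blow-up with these weights. Let $\cZ,\cZ^+$ be the associated smooth stacks and $\cE \subset \cZ^+$ the exceptional divisor. Then $\cO_{\cE}(-1)$ is exceptional, and there is a semiorthogonal decomposition
$$ D^b(\cZ^+)=\langle \cO_{\cE}(-1), \Phi(D^b(\cZ)) \rangle $$
with $\Phi$ fully faithful.
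\end{lem}
\begin{proof}
In both cases $d_1+d_2+d_3=r+1$. The divisor $\cE$ is the weighted projective stack with weights $d_i$. So $\cO_{\cE}(j)$ has no higher cohomology for $j \geq -r$, and no cohomology at all for $-r \leq j \leq -1$. The normal bundle of $\cE$ is $\cO_{\cE}(-r)$, hence $\cO_{\cE}(-1)$ is exceptional.

Let $\cW$ be the normalization of $\cZ^+ \times_Z \cZ$, with projections $\mu$ to $\cZ^+$ and $\nu$ to $\cZ$. Put $\Phi=R\mu_*L\nu^*$. This functor and its right adjoint are linear over $Z$ and commute with \'etale base change on $Z$, and away from $p$ they are equivalences. So the remaining claims can be checked in the local model
$$ \cZ=[\C^3/\mu_r], \qquad \cZ^+=[((\C^3 \setminus 0) \times \C)/\C^*], $$
where the coordinates $x_1,x_2,x_3,y$ of $\cZ^+$ have weights $d_1,d_2,d_3,-r$. In this model $\cW$ is the root stack $y=w^r$, and $\nu$ is given by the functions $w^{d_i}x_i$.

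The category $D^b(\cZ)$ is generated by the line bundles $P_0,\dots,P_{r-1}$, where the sections of $P_j$ are spanned by the monomials of weighted degree $\equiv j \pmod r$. The sections of $\nu^*P_j$ have the form $w^j h(x,y)$ with $h$ of weight $j$. Therefore $\Phi(P_j)=\cO(j)$. For $0 \leq i,j<r$ we have
$$ \RHom(\cO(i),\cO(j))=\bigoplus_{k \geq 0} H^*(\cE,\cO_{\cE}(j-i+kr))=\Hom(P_i,P_j), $$
and this identification is the one induced by $\Phi$. So $\Phi$ is fully faithful. Also
$$ \RHom(\cO(j),\cO_{\cE}(-1))=H^*(\cE,\cO_{\cE}(-1-j))=0 \quad \text{for } 0 \leq j<r. $$
Finally, by the exact sequence
$$ 0 \to \cO(r-1) \xrightarrow{\ y\ } \cO(-1) \to \cO_{\cE}(-1) \to 0, $$
the two components generate the $r+1$ consecutive line bundles $\cO(-1),\dots,\cO(r-1)$. The Koszul complex of $x_1,x_2,x_3$ then produces all $\cO(j)$, and these generate $D^b(\cZ^+)$.
\end{proof}

\begin{thm}\label{sequence}
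$D^b(X)$ has an exceptional sequence of maximal length $12m+30$ which is not full. The category $D^b(X')$ has a full exceptional sequence.
\end{thm}
\begin{proof}
The smooth stack associated with $X_0$ is $[Y/G]$. Applying Lemma \ref{blowup} twice at each of the $3(m+2)$ singular points, we obtain a semiorthogonal decomposition of $D^b(X)$ into $6m+12$ exceptional objects and $D^b_G(Y)$. Adding the line bundles of Proposition \ref{equivariant} gives an exceptional sequence of length $12m+30$. It is not full, because the sequence in $D^b_G(Y)$ is not. Its length equals $2+2b_2(X)=\sum_i b_i(X)$ by Proposition \ref{cohomology}. On $X'$ the same procedure gives a full sequence.
\end{proof}

This completes the proof of parts (1) and (2) of Theorem \ref{main}.

\section{The Chow motive of $X$}

In this section we prove part (3). We begin with the results on algebraic cycles which we quote.

\begin{thm}\label{Bloch} \cite{OAI}
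If a smooth projective complex surface has $p_g=0$, then its Albanese map is an isomorphism on zero-cycles of degree zero. In particular $CH_0(S)=\Z$.
\end{thm}

\begin{thm}\label{cycles}
(1) \cite{BS}, \cite{Mu} If $Z$ is a smooth projective complex variety with $CH_0(Z)=\Z$, then the Abel--Jacobi map from $CH^2(Z)_{\hom}$ to the intermediate Jacobian $J^3(Z)$ is bijective. \\
(2) \cite{Gi} Let $Z$ be a smooth projective geometrically integral surface over a field of characteristic zero. A correspondence in $CH^2(Z \times Z)$ which vanishes over some field extension is nilpotent. \\
(3) (Rost, see \cite{Br}) Let $Z$ be smooth and projective of dimension $d$. A correspondence in $CH^d(Z \times Z)$ which acts as zero on $CH_*(Z_F)$ for every field extension $F$ is nilpotent.
\end{thm}

We write $\ell$ also for the class of $L$ in $CH^1(S)$, and put
$$ P_S=1 \times \ell^2+\ell \times \ell+\ell^2 \times 1 \in CH^2(S \times S). $$

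\begin{lem}\label{relations}
(1) $\Delta_S=P_S$ in $CH^2(S \times S) \otimes \Z[1/7]$. \\
(2) $\Gamma_\tau=\Delta_S$ and $\frac13(\Delta_S+\Gamma_\sigma+\Gamma_{\sigma^2})=P_S$ in $CH^2(S \times S) \otimes \Lambda$.
\end{lem}
\begin{proof}
By Theorem \ref{Bloch} we have $CH_0(S \times S)=\Z$. Since $b_3(S \times S)=0$, Theorem \ref{cycles}(1) shows that $CH^2(S \times S) \to H^4(S \times S,\Z)$ is injective. So it is enough to prove the identities in cohomology. All of them hold with rational coefficients.

The group $H^4(S \times S,\Z[1/7])$ is torsion free, which gives (1). The element $1 \times \tau$ acts trivially on the two outer terms of the K\"unneth sequence. Its order is invertible in $\Lambda$, so it acts trivially on $H^*(S \times S,\Lambda)$. This gives $\Gamma_\tau=\Delta_S$. Both sides of the last identity are invariant under $\langle \sigma \rangle \times \langle \sigma \rangle$. The invariant part of $H^*(S \times S,\Lambda)$ is the cohomology of $S/\langle \sigma \rangle \times S/\langle \sigma \rangle$, which is torsion free by Lemma \ref{action}(1).
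\end{proof}

Let $\lambda \in CH^1(V)$ be the class of the line bundle to which $\cL$ descends. Extend it to a class $\bar\lambda \in CH^1(X)$, and put
$$ z=\bar\lambda^2 \cdot f^*[\mathrm{pt}] \in CH_0(X). $$
This zero-cycle has degree 1.

\begin{prop}\label{diagonal}
We have $\Delta_X=X \times z+R$ in $CH^3(X \times X)$, where $R$ is supported on $D \times X$ for a proper closed subset $D \subset X$. In particular $CH_0(X)$ is universally trivial.
\end{prop}
\begin{proof}
Let $F=\C(X)$ and let $\delta \in X(F)$ be the generic point. By the localization sequence it suffices to show that $\delta-z_F=0$ in $CH_0(X_F)$. We show that this class is killed by a power of 3 and also by a power of 7.

\emph{Inverting 3.} We compute the correspondence $e_G=\frac19\sum_{g \in G}\Gamma_g$ on $Y$, with coefficients in $\Lambda$. On $B$ the correspondence $e_\tau=\frac13\sum_j \Gamma_{\tau^j}$ is one third of the pullback of the diagonal of $B/\langle \tau \rangle \cong \PP^1$. Thus
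$$ e_\tau=\tfrac13(\gamma \times B+B \times \gamma), $$
where $\gamma$ is the class of a fiber of $B \to B/\langle \tau \rangle$. This class is $\sigma$-invariant, so $\Gamma_\sigma \circ e_\tau=e_\tau$. Write $\otimes$ for the product of a correspondence on $S$ and one on $B$. By Lemma \ref{relations}(2),
$$ e_G=\frac19\sum_{i,j}\Gamma_{\sigma^i} \otimes \Gamma_{\sigma^i\tau^j}=\frac13\sum_i \Gamma_{\sigma^i} \otimes e_\tau=P_S \otimes e_\tau. $$
So $e_G$ is a sum of exterior products of cycles on $Y$. Hence it kills every element of degree zero in $CH_0(Y_F) \otimes \Lambda$.

Choose a smooth projective $G$-variety $\widetilde Y$ with an equivariant birational morphism to $Y$, such that the map $\rho : \widetilde Y \to X$ is a morphism. Then $CH_0(\widetilde Y_F)=CH_0(Y_F)$, and $\rho_*e_G=\rho_*$ because $\rho$ is $G$-invariant. For $\xi=\delta-z_F$ we get
$$ 9\xi=\rho_*\rho^*\xi=\rho_*e_G\rho^*\xi=0 \quad \text{in } CH_0(X_F) \otimes \Lambda. $$

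\emph{Inverting 7.} Put $P_V=1 \times \lambda^2+\lambda \times \lambda+\lambda^2 \times 1$ in $CH^2(V \times_K V)$. Since $\deg \lambda^2=1$, the correspondence $\Delta_V-P_V$ is idempotent. By Lemma \ref{relations}(1), some multiple $7^k(\Delta_V-P_V)$ vanishes over $\overline K$. This multiple is nilpotent by Theorem \ref{cycles}(2), so $\Delta_V-P_V$ is killed by a power of 7.

The surface $V \times_K F$ is the fiber of $X_F \to \PP^1_F$ over the $F$-point $t$, and it contains $\delta$. After inverting 7 we have $\delta=(P_V)_*\delta=\lambda^2$ on this fiber. All $F$-points of $\PP^1_F$ are rationally equivalent, so
$$ \delta=\bar\lambda^2 \cdot f^*[t]=z_F \quad \text{in } CH_0(X_F) \otimes \Z[1/7]. \qedhere $$
\end{proof}

The passage from this decomposition to the whole motive uses the standard arguments of \cite{BS} and \cite{Go}.

\begin{thm}\label{motive}
$M(X) \cong \mathbf{1} \oplus \LL^{\oplus (6m+14)} \oplus (\LL^2)^{\oplus (6m+14)} \oplus \LL^3$.
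\end{thm}
\begin{proof}
For each component of the cycle $R$, choose a prime divisor of $X$ which contains its first projection and is smooth at the generic point of that projection. Resolve these divisors without changing their smooth loci. We obtain a smooth projective surface $\widetilde D$, possibly disconnected, a morphism $j : \widetilde D \to X$, and a cycle $\widetilde R$ on $\widetilde D \times X$ with $R=(j \times 1)_*\widetilde R$. For every field $F \supset \C$ we get maps
$$ a=\widetilde R^* : CH^2(X_F) \to CH^1(\widetilde D_F), \qquad b=j_* : CH^1(\widetilde D_F) \to CH^2(X_F), $$
and $ba=1$ by Proposition \ref{diagonal}. The same relation holds for the induced maps between $H^4(X,\Z)$ and $H^2(\widetilde D,\Z)$.

By \eqref{acyclic} all classes in $H^2(X,\Z)$ and $H^4(X,\Z)$ are Hodge classes. The Lefschetz theorem on $(1,1)$-classes, applied to $X$ and to $\widetilde D$, shows that they are algebraic. By Proposition \ref{cohomology} we can therefore choose divisors $D_i$ and 1-cycles $C_i$, for $1 \leq i \leq 6m+14$, whose classes are dual bases. The correspondence
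$$ P_X=X \times z+\sum_i D_i \times C_i+\sum_i C_i \times D_i+z \times X $$
is an idempotent whose image is the motive in the statement. The complementary idempotent $e=\Delta_X-P_X$ is homologically trivial. By Theorem \ref{cycles}(3) it remains to show that $e$ acts as zero on $CH^i(X_F)$ for all $i$ and $F$.

This is clear for $i=0$. For $i=1$ it follows from $\Pic(X_F)=\Pic(X)=H^2(X,\Z)$, and for $i=3$ from Proposition \ref{diagonal}. For $i=2$ consider $e'=aeb$, which is induced by a homologically trivial correspondence on $\widetilde D$. It acts as zero on the N\'eron--Severi group, so it sends $\Pic(\widetilde D_{\overline F})$ into $\Pic^0(\widetilde D_{\overline F})$. It acts as zero on $H^1$, so it induces the zero endomorphism of the Picard variety. Since $\Pic(\widetilde D_F)$ injects into $\Pic(\widetilde D_{\overline F})$, we get $e'^2=0$. Hence $e=e^2=be'^2a=0$ on $CH^2(X_F)$.
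\end{proof}

By Theorem \ref{sequence}, Theorem \ref{motive} and Remark \ref{criterion}, the orthogonal complement $\cA$ is a universal phantom. This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{alldim}]
Write $n=2i+3j$ with $i,j \geq 0$. We can take $j \geq 1$ unless $n=2$ or $n=4$. Consider the product of $i$ Barlow surfaces as in Theorem \ref{Barlow} and $j$ copies of $X_m$. It is simply connected and of general type, and its motive is of Lefschetz type. When $j \geq 1$ its volume tends to infinity with $m$.

The box products of the exceptional sequences on the factors, ordered lexicographically, form an exceptional sequence of maximal length. Take a nonzero object in the orthogonal complement on one factor. By the K\"unneth formula its pullback lies in the orthogonal complement on the product. So this complement is nonzero, and it is a universal phantom by Remark \ref{criterion}.
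\end{proof}

\end{document}
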